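\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\D}{\partial}
\newcommand{\bW}{\bar W}
\newcommand{\tW}{\tilde W}
\newcommand{\tx}{\tilde x}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Sharp decay for boundary layers]{Sharp decay rates for multi-dimensional noncharacteristic viscous boundary layers}
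\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that perturbations of a uniformly Evans stable noncharacteristic boundary layer decay at the $L^q\to L^p$ rates of the $d$-dimensional heat kernel, for all $d\ge2$ and $1\le q\le2\le p\le\infty$. In particular the $L^1\to L^2$ rate is $t^{-d/4}$, as conjectured by Nguyen and Zumbrun, who obtained $t^{-(d-1)/4}$. We assume nothing about multiplicities of characteristics or the glancing set, the equations need not be conservative, and the initial perturbation need not be integrable. The $L^2$ rates are optimal for every layer, and all the rates are optimal for the compressible Navier--Stokes and MHD equations. An example shows that reflection can make sup-norm decay slower than in the whole space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bW(x_1)$, with $(\bW,\bW')\to(W_+,0)$ as $x_1\to+\infty$, be a boundary layer, that is, a steady solution of the hyperbolic--parabolic system
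\begin{equation}\label{sys}
\tilde A^0(\tW)\tW_t+\sum_j\tilde A^j(\tW)\tW_{x_j}
=\sum_{jk}\big(\tilde B^{jk}(\tW)\tW_{x_k}\big)_{x_j}+\begin{pmatrix}0\\ \tilde g(\tW,\nabla\tW)\end{pmatrix}
\end{equation}
on $\RR^d_+=\{x=(x_1,\tx):x_1>0\}$, $d\ge2$. For conservation laws that can be written in this form, Nguyen and Zumbrun \cite{NZ} showed that an Evans function condition implies nonlinear stability, under several hypotheses on the inviscid characteristics. Their $L^2$ decay rate is $t^{-(d-1)/4}$, and they conjectured that the true rate is $t^{-d/4}$ \cite[Remark 1.9]{NZ}. We prove the conjecture and show that those hypotheses are not needed.

\subsection{Equations and assumptions}
Split $\tW=(\tW^I,\tW^{II})\in\RR^{n-r}\times\RR^r$, and split matrices accordingly. Near the closure of the range of $\bW$ we assume the following.

\medskip
(A1) $\tilde A^0$ is symmetric, positive definite and block diagonal. The blocks $\tilde A^j_{11}$ and the matrices $\tilde A^j(W_+)$ are symmetric.

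\medskip
(A2) If $\tau\in\RR$, $\xi\in\RR^d\setminus\{0\}$, $(\tau\tilde A^0+\sum\xi_j\tilde A^j)(W_+)v=0$ and $v^{II}=0$, then $v=0$.

\medskip
(A3) $\tilde B^{jk}=\operatorname{diag}(0,\tilde b^{jk})$, the symmetric part of $\sum\tilde b^{jk}\xi_j\xi_k$ is at least $\theta|\xi|^2$ with $\theta>0$, and $\tilde g=O(|\nabla\tW|^2)$.

\medskip
(H0) The coefficients and $\tilde g$ are smooth.

\medskip
(H1) $\tilde A^1_{11}$ is positive definite (\emph{inflow}) or negative definite (\emph{outflow}).

\medskip
(H2$'$) $\det\tilde A^1(W_+)\ne0$.

\medskip
(B) $\Gamma(\tW-\bW)=h(\tx,t)$ on $x_1=0$, where $\Gamma V=V$ for inflow and $\Gamma V=V^{II}$ for outflow.
\medskip

These assumptions are in force throughout. Conditions (A1)--(A3), (H1) and (B) are those of \cite{NZ}. (Symmetry of $\tilde A^j_{11}$ is listed there for $j=1$ and used for all $j$ in \cite[Section 4.1.6]{NZ}. It is automatic if $n-r=1$.) Only finitely many derivatives in (H0) are used. We have dropped conservation form, simplicity of the normal characteristic speeds, the constant multiplicity condition (H3), and the condition (H4) on the glancing set.

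\begin{example}\label{ex}
The assumptions hold for the compressible Navier--Stokes equations, and for viscous resistive MHD in symmetric form, with $\tW^I$ the density; see \cite{GMWZ2,NZ}. Here (H1) says that the normal velocity does not vanish, and (H2$'$) that no normal characteristic speed vanishes at infinity. Both systems have a wave carried by the flow. That is, if $u\in\RR^d$ is the velocity at infinity, then
\begin{equation}\label{flat}
\det\sum_j\xi_j(\tilde A^j-u_j\tilde A^0)(W_+)=0\qquad\text{for all }\xi\in\RR^d.
\end{equation}
\end{example}

\begin{lemma}[cf.\ \cite{GMWZ2,NZ}]\label{profile}
The matrix
\[
M=(\tilde b^{11})^{-1}\big(\tilde A^1_{22}-\tilde A^1_{21}(\tilde A^1_{11})^{-1}\tilde A^1_{12}\big)(W_+)
\]
has no eigenvalue in $i\RR$, and $|\D_1^k(\bW-W_+)|\le C_ke^{-\theta x_1}$ for some $\theta>0$. For fixed $W_+$ one can take $C_k\to0$, with $\theta$ fixed, as $\|\bW-W_+\|_{L^\infty}\to0$.
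\end{lemma}

\begin{proof}
The Schur complement $\tilde b^{11}M$ is symmetric and invertible. If $My=i\xi y$ with $y\ne0$, the imaginary part of $\tilde b^{11}My\cdot\bar y$ gives $\xi=0$, a contradiction. For $y=(\bW^{II})'$ the profile equations give $|\bW'|\le C|y|$ and $y'=(M+O(|\bW-W_+|+|y|))y$. Exponential decay follows from the roughness of exponential dichotomies \cite{Co}. Since $|y'|\le C(|y|+|y|^2)$, the amplitude is at least $c\min(1,\sup|y|)$, which gives the last statement.
\end{proof}

\subsection{The Evans condition and strong spectral stability}
Linearization about $\bW$ gives
\begin{equation}\label{lin}
\cL V:=A^0V_t+\sum_jA^j\D_jV-\sum_{jk}\D_j(B^{jk}\D_kV)+QV=0,\qquad \Gamma V|_{x_1=0}=h.
\end{equation}
Here $A^0=\tilde A^0(\bW)$, $B^{jk}=\tilde B^{jk}(\bW)=\operatorname{diag}(0,b^{jk})$, and $A^j$ has the same first block row as $\tilde A^j(\bW)$. The coefficients converge exponentially, with their derivatives, to those of a constant operator $\cL_+$, for which $A^j_+=\tilde A^j(W_+)$ and $Q_+=0$.

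Let $\zeta=(\lambda,\eta)$ with $\lambda=\gamma+i\tau$ and $\eta\in\RR^{d-1}$. Replacing $(\D_t,\nabla_{\tx})$ by $(\lambda,i\eta)$ gives an ordinary differential operator $\cL(\zeta)$. By (H1) and (A3), the equation $\cL(\zeta)v=f$ is a first-order system
\begin{equation}\label{ode}
Z'=\mathbb G(x_1,\zeta)Z+\mathbb J(x_1)f,\qquad Z=(v,(v^{II})'),
\end{equation}
whose coefficients are bounded for bounded $\zeta$. Put $\Gamma Z=\Gamma v$. For $\gamma>0$, let $\mathbb E(\zeta)$ be the space of values $Z(0)$ of the decaying solutions with $f=0$. Its dimension is $\operatorname{rank}\Gamma$ (Lemma \ref{count}). The Evans function is $D(\zeta)=\det(\mathbb E(\zeta),\ker\Gamma)$, computed in orthonormal bases.

\begin{definition}
The layer is \emph{strongly spectrally stable} if
\begin{equation}\tag{D}
\inf\{|D(\zeta)|:\gamma>0,\ |\zeta|\le\varrho\}>0\qquad\text{for each }\varrho>0.
\end{equation}
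Equivalently, $|Z|\le C_\varrho|\Gamma Z|$ for $Z\in\mathbb E(\zeta)$, $\gamma>0$, $|\zeta|\le\varrho$.
\end{definition}

Condition (D) of \cite{NZ}, which is stated with uniformly bounded bases, implies this one. The next result was proved in \cite{GMWZ2} under a hypothesis on multiplicities. We obtain it without that hypothesis.

\begin{proposition}\label{small}
For fixed $W_+$, condition (D) holds if $\|\bW-W_+\|_{L^\infty}$ is small enough.
\end{proposition}

\subsection{Main results}
We write $\|\cdot\|$ and $\br{\cdot,\cdot}$ for the spatial $L^2$ norm and inner product, $\br t=(1+|t|^2)^{1/2}$, and $\D_*=(\D_t,\nabla_{\tx})$. Fix an integer $m\ge[d/2]+2$ and put
\[
\tn{V(t)}_k^2=\sum_{|\beta|\le k}\|\D_{t,x}^\beta V(t)\|^2 .
\]
By a solution on $[0,T]$ we mean one for which, for $|\beta|\le m$,
\[
\D^\beta_{t,x}V\in C([0,T];L^2),\qquad\nabla\D^\beta_{t,x}V^{II}\in L^2(0,T;L^2).
\]
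Data $(V_0,h)$ are \emph{admissible} if the functions $V_j=\D_t^jV(0)$, computed from the equation, lie in $H^{m-j}$ for $j\le m$ and satisfy $\Gamma V_j=\D_t^jh(0)$ on $x_1=0$ for $j<m$. This includes small compatible data in $H^{2m}$, for which $\tn{V(0)}_m\le C\|V_0\|_{H^{2m}}$.

Fix $\epsilon>0$ if $d=2$, and let $\epsilon=0$ if $d\ge3$. For $1\le q\le2$ define
\begin{align*}
\mathcal B_h(t)&=\sum_{|\beta|\le2}\|\D_*^\beta h(t)\|_{L^1}+\sum_{|\beta|\le m+2}\|\D_*^\beta h(t)\|_{L^2},\\
E_q&=\|V_0\|_{L^q}+\tn{V(0)}_m+\sup_{t\ge0}\,\br t^{\frac d{2q}+\epsilon}\mathcal B_h(t).
\end{align*}

\begin{theorem}[Linearized stability]\label{thlin}
Assume (D). For $1\le q\le2\le p\le\infty$, the solution of \eqref{lin} with admissible data satisfies
\begin{equation}\label{rates}
\begin{aligned}
\|V(t)\|_{L^p}&\le CE_q\br t^{-\frac d2(\frac1q-\frac1p)},\\
\tn{V(t)}_m+\br t^{1/2}\tn{\D_*V(t)}_{m-1}&\le CE_q\br t^{-\frac d2(\frac1q-\frac12)}.
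\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}[Nonlinear stability]\label{thnon}
Assume (D). There is $\delta_0>0$ such that, for admissible data with $E_2\le\delta_0$, problem \eqref{sys}, (B) has a unique global solution $\tW=\bW+V$ with $V(0)=V_0$. For every $q\in[1,2]$ with $E_q<\infty$ and every $p\in[2,\infty]$, it satisfies \eqref{rates} with $E_q+E_q^2$ in place of $E_q$.
\end{theorem}

Thus integrable perturbations decay like $t^{-d/4}$ in $H^m$ and like $t^{-\frac d2(1-1/p)}$ in $L^p$. This gains a factor $t^{-1/(2p)}$ over \cite[Theorem 1.7]{NZ}, and the $L^1$ norm need not be small. For $q=2$ we get Lyapunov stability, and decay in $L^\infty$ like $t^{-d/4}$, with no localization of $V_0$. Proposition \ref{small} gives the following.

\begin{cor}
For fixed $W_+$, the conclusions of Theorems \ref{thlin} and \ref{thnon} hold for all layers of sufficiently small amplitude.
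\end{cor}

\begin{theorem}[Sharpness]\label{thsharp}
Let $1\le q\le2\le p\le\infty$. Suppose that $p=2$, or that \eqref{flat} holds for some $u\in\RR^d$. There is $c>0$ such that for each $t\ge1$ some nonzero $V_0\in C_c^\infty(\RR^d_+)$ gives a solution of \eqref{lin}, with $h=0$, satisfying
\[
\|V(t)\|_{L^p}\ge c\,t^{-\frac d2(\frac1q-\frac1p)}\|V_0\|_{L^q\cap H^{2m}}.
\]
In these cases the $L^p$ exponent cannot be improved in Theorem \ref{thlin} or Theorem \ref{thnon}.
\end{theorem}

\begin{remark}
Our function spaces differ from those of \cite{NZ} in two ways. First, the norm that we propagate counts time derivatives. For $d=2,3$, data in $H^6$ suffice, compared with $H^7$ and $H^8$ in \cite{NZ}, and the solution is then controlled in $H^3$. We do not assert an $H^s\to H^s$ bound. Second, for $q=1$ we impose the rate $t^{-d/2-\epsilon}$ on all of $\mathcal B_h$, including $h$ itself, whereas \cite{NZ} imposes it on norms of $h_t$, $h_{\tx}$ and $h_{\tx\tx}$.
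\end{remark}

\subsection{Discussion and open problems}
The closest result after \cite{NZ} is due to Nguyen \cite{N}. He allowed totally nonglancing characteristics of variable multiplicity and recovered the rates of \cite{NZ} under (H4). Without (H4) he obtained an $L^2$ rate slightly better than $t^{-(d-2)/4}$ for $d\ge3$ under another generic condition, and the rate $t^{-(d-2)/4}$ for $d\ge4$ without that condition. For small-amplitude isentropic outflow layers, energy methods give stability without rates \cite{KK}, and rates for spatially weighted data in the supersonic and transonic cases \cite{NN}.

In \cite{NZ,N} the norm of the resolvent is integrated along a contour. This loses the cancellation in $\tau$ and calls for a detailed description of the glancing modes. We use square integrals in $\tau$ of the resolvent and its adjoint instead. Such integrals are familiar from Kato's smoothing theory \cite{Ka} and from the boundedness criterion of Gomilko \cite{Gom} and Shi--Feng \cite{SF}; see \cite{BCT} for decay rates.

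To bound them we compare with a dissipative boundary problem. That idea is due to Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ1}, who obtained $L^2$ resolvent bounds in this way. They noted that it did not give the $L^1\to L^2$ bounds needed for large time. We get these by keeping the sign of the energy term, which can then be integrated by Cauchy's theorem, and by factoring the solution operator through the resolvent at a real point.

High frequencies are handled by a damping estimate in the manner of \cite{MaZ,NZ}, built from a weight of Goodman type \cite{Goo} and a compensating matrix \cite{SK}. We prove it in a spatially localized form. From \cite{NZ} we also take the lifting $e^{-x_1}h$ of the boundary data, and the idea of tracking sup norms in $x_1$ separately.

It is also suggested in \cite[Remark 1.9]{NZ} that the best $L^\infty$ rate depends on the inviscid characteristics, as it does for constant coefficients. Theorem \ref{thsharp} identifies that rate for the systems of Example \ref{ex}. When \eqref{flat} fails we do not determine it in general. Proposition \ref{focus} shows that it need not equal the whole-space rate of $\cL_+$, because the boundary can refocus a dispersed wave. Stability under conditions weaker than (D) also remains open.

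\section{The resolvent: construction and low-frequency bounds}

In this section $x=x_1$, $\gamma>0$ and $|\zeta|\le\varrho$. The number $\varrho$ is arbitrary, and constants may depend on it. We put
\[
\omega=\gamma+|\zeta|^2.
\]

\subsection{Construction}

\begin{lemma}\label{count}
For $X\ge0$ and $f\in L^2(X,\infty)$, the solutions $Z\in H^1(X,\infty)$ of \eqref{ode} form a nonempty affine space of dimension $\operatorname{rank}\Gamma$.
\end{lemma}

\begin{proof}
For real $\xi$, the matrix $\lambda A^0_++i\sum\xi_jA^j_++\sum\xi_j\xi_kB^{jk}_+$ has positive definite Hermitian part. Hence $\mathbb G(+\infty,\zeta)$ has no imaginary eigenvalue, and \eqref{ode} has an exponential dichotomy \cite{Co}. It remains to count the stable eigenvalues. Their number does not change if we move $\zeta$ to $(1,0)$ and then scale all blocks of $A^1_+$ other than $A^1_{11}$ to zero. The system becomes
\[
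A^1_{11}(v^I)'=-A^0_{11}v^I,\qquad b^{11}(v^{II})''=A^0_{22}v^{II}.
\]
The first equation has $n-r$ decaying modes for inflow and none for outflow. The second is invariant under $x\mapsto-x$, so it has $r$.
\end{proof}

Under (D), the problem $\cL(\zeta)v=f$, $\Gamma v(0)=0$ therefore has a unique solution $v=R(\zeta)f$. The operator $R$ is bounded on $L^2$ and holomorphic in $\lambda$. For fixed $\eta$,
\begin{equation}\label{resid}
R(\lambda)-R(\mu)=(\mu-\lambda)R(\mu)A^0R(\lambda)=(\mu-\lambda)R(\lambda)A^0R(\mu).
\end{equation}

Let $\cL^\dagger$ be $A^0\D_t$ plus the formal adjoint of the spatial part of $\cL$. It has the structure described after \eqref{lin}, with $A^j_+$ and $A^j_{11}$ replaced by their negatives. Inflow and outflow are thus exchanged. Let $\Gamma^\dagger$ be the corresponding boundary operator.

\begin{lemma}\label{adj}
If $(\cL,\Gamma)$ satisfies (D), so does $(\cL^\dagger,\Gamma^\dagger)$, and $R(\lambda,\eta)^*=R^\dagger(\bar\lambda,\eta)$.
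\end{lemma}

\begin{proof}
The difference $\br{\cL(\zeta)v,\psi}-\br{v,\cL^\dagger(\bar\lambda,\eta)\psi}$ is the value at $x=0$ of
\[
-A^1v\cdot\bar\psi+b^{11}(v^{II})'\cdot\bar\psi^{II}-b^{11}v^{II}\cdot(\bar\psi^{II})'
+i\sum_{j\ge2}\eta_j(b^{1j}+b^{j1})v^{II}\cdot\bar\psi^{II}.
\]
The matrix of this form on $\mathbb C^{n+r}$ is bounded together with its inverse, because $A^1_{11}$ and $b^{11}$ are invertible. The annihilator of $\ker\Gamma$ is $\ker\Gamma^\dagger$. The annihilator of $\mathbb E$ contains $\mathbb E^\dagger$, and equals it by Lemma \ref{count}. Annihilators of uniformly transversal complementary subspaces are uniformly transversal. Both claims follow.
\end{proof}

\subsection{Low-frequency bounds}
We use two elementary inequalities. Since $|v(x)|\le|v(X)|+\sqrt{x-X}\,\|v'\|$, we have on $(X,\infty)$
\begin{equation}\label{hardy}
\|e^{-c(x-X)}v\|\le C_c(|v(X)|+\|v'\|),\qquad c>0.
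\end{equation}
If $\cL(\zeta)v=f$, then $|v'|\le C(|v|+|(v^{II})'|+|f|)$. Gronwall's inequality and \eqref{ode} then bound $Z$ in $H^1(0,1)$, so that
\begin{equation}\label{trace}
|Z(0)|\le C\big(|v(0)|+\|(v^{II})'\|+\|f\|\big).
\end{equation}

The next lemma says that the tail of any layer is dissipative. It is important that $\Re\br{f,v}$ appears without an absolute value.

\begin{lemma}\label{tail}
There is $X\ge0$ such that, if $\cL(\zeta)v=f$ on $(X,\infty)$ with $Z\in H^1$, then
\begin{equation}\label{tailest}
\omega\|v\|^2+\|v'\|^2+|Z(X)|^2\le C_1\Re\br{f,v}+C\big(\|f\|^2+|\Gamma v(X)|^2\big),
\end{equation}
with norms taken on $(X,\infty)$. For layers of small amplitude one can take $X=0$.
\end{lemma}

\begin{proof}
First let $\cL=\cL_+$, $X=0$ and $\Gamma v(0)=0$. Integrate by parts, using (H1) for the boundary term and Plancherel's theorem for the extension of $v^{II}$ by zero. This gives
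\begin{equation}\label{t1}
\gamma\|v\|^2+|v(0)|^2+\|(v^{II})'\|^2+|\eta|^2\|v^{II}\|^2\le C\Re\br{f,v}.
\end{equation}
By \eqref{trace}, $|Z(0)|^2\le C\Re\br{f,v}+C\|f\|^2$.

By (A2), homogeneity and compactness, every $y\in\mathbb C^n$ satisfies
\begin{equation}\label{gc}
|(\tau,\xi)|\,|y|\le C\Big|\Big(\tau A^0_++\sum_j\xi_jA^j_+\Big)y\Big|+C|\xi|\,|y^{II}|.
\end{equation}
Extend $v$ to $x<0$ by a fixed cutoff times $v(0)+x(0,(v^{II})'(0))$, and extend $f$ as $\cL_+(\zeta)v$. The added pieces have norm $O(|Z(0)|)$. Take the Fourier transform in $x$, apply \eqref{gc} with $\xi=(\xi_1,\eta)$, and divide by $1+|\xi|$. For bounded $\zeta$ we have $|(\tau,\xi)|/(1+|\xi|)\ge c|(\tau,\eta)|$. Hence
\[
|\zeta|\,|\hat v|\le C\big(|\hat f|+\gamma|\hat v|+|\xi|\,|\hat v^{II}|\big).
\]
With \eqref{t1} and $\gamma^2\le\varrho\gamma$, this bounds $|\zeta|^2\|v\|^2$ as required. The first block of the equation gives $\|(v^I)'\|\le C(|\zeta|\|v\|+\|(v^{II})'\|+\|f\|)$, and \eqref{tailest} follows in this case.

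If $\Gamma v(0)=h\ne0$, apply the result to $v-e^{-x}\Gamma^Th$. The new terms are at most $C|h|(|h|+\|f\|+\|e^{-x/2}v\|)$. They are handled by \eqref{hardy} and Young's inequality.

For general $\cL$, \eqref{ode} gives
\[
|(\cL-\cL_+)(\zeta)v|\le\varepsilon e^{-\theta(x-X)}(|Z|+|f|),\qquad x\ge X,
\]
where $\varepsilon$ is small if $X$ is large or the amplitude is small. Apply the estimate for $\cL_+$ on $(X,\infty)$. By \eqref{hardy} the error is at most $C\varepsilon(|v(X)|^2+\|v'\|^2+\|f\|^2)$, and it can be absorbed.
\end{proof}

\begin{proposition}[Low-frequency bounds]\label{LF}
Assume (D). The following bounds hold for $R$ and for $R^*$:
\begin{align}
\|R(\zeta)f\|&\le C\omega^{-1}\|f\|,\label{R1}\\
\int_{-1}^1\omega\,\|R(\gamma+i\tau,\eta)f\|^2\,d\tau&\le C\|f\|^2,&&0<\gamma\le1,\ |\eta|\le\varrho,\label{R2}\\
\|R(\mu,\eta)f\|_{L^p}&\le C\mu^{-\frac12-\frac1p}\|f\|,&&|\eta|<\mu\le\varrho,\ 2\le p\le\infty.\label{R3}
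\end{align}
\end{proposition}

\begin{proof}
By Lemma \ref{adj} it suffices to treat $R$. Take $X$ from Lemma \ref{tail}, with $2\varrho+3$ in place of $\varrho$. By Lemmas \ref{count} and \ref{tail}, the problem $\cL(\zeta)u=f$ on $(X,\infty)$, $\Gamma u(X)=0$, has a unique solution $u=R_X(\zeta)f$. It is holomorphic in $\lambda$, and $\|u\|\le C\omega^{-1}\|f\|$. Put $I(\lambda)=\br{R_Xf,f}_{L^2(X,\infty)}$.

Continue $u$ to $[0,X]$ by solving \eqref{ode}, and let $v=Rf$. Then $v-u$ is a decaying homogeneous solution with boundary data $-\Gamma u(0)$. By (D) and Gronwall's inequality on $[0,X]$, the vectors $Z$ associated with $u$ and $v-u$ are bounded in $H^1(0,X)$ by $C(|Z_u(X)|+\|f\|)$. Apply \eqref{tailest} first to $v-u$ and then to $u$. We obtain, on $(0,\infty)$,
\begin{equation}\label{key}
\omega\|v\|^2+\|v'\|^2+|Z(0)|^2\le C_2\Re I(\lambda)+C\|f\|^2\le C\omega^{-1}\|f\|^2.
\end{equation}
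This proves \eqref{R1}.

By Cauchy's theorem, the integral of $I$ over $[\gamma-i,\gamma+i]$ equals its integral over the other three sides of the rectangle with corners $\gamma\pm i$, $2\pm i$. On those sides $\omega\ge1$, so the integral is $O(\|f\|^2)$. Integrating the first inequality of \eqref{key} in $\tau$ proves \eqref{R2}.

Finally let $\lambda=\mu>|\eta|$, so that $\omega\simeq\mu$. The function $y=A^1_+v-B^{11}_+v'$ satisfies $|y|\le C|Z|$ and
\[
|y'|=|\cL_+(0)v|\le C|f|+C(\mu+e^{-\theta x})|Z|.
\]
By \eqref{key} and \eqref{hardy},
\[
\|y\|^2_{L^\infty}\le2\int|y||y'|\le C\big(\|f\|\|Z\|+\mu\|Z\|^2+\|e^{-\theta x/2}Z\|^2\big)\le C\mu^{-1}\|f\|^2.
\]
By (H2$'$), $|v|\le C(|y|+|v'|)$. The Sobolev inequality on unit intervals gives
\[
\|v\|_{L^\infty}\le C(\|y\|_{L^\infty}+\|v'\|)\le C\mu^{-1/2}\|f\|.
\]
Interpolation with \eqref{R1} proves \eqref{R3}.
\end{proof}

\section{Linearized estimates}

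This section uses two energy estimates, Lemma \ref{basic} and Proposition \ref{damp}. They are proved in Section \ref{energy}, without (D) or any resolvent bound.

\subsection{Resolvent bounds}

\begin{proposition}[High-frequency bounds]\label{HF}
There are $\varrho_0$ and $C$ such that, for $\gamma>0$ and $|\zeta|\ge\varrho_0$, every solution of $\cL(\zeta)v=f$, $\Gamma v(0)=0$ with $Z\in H^1$ satisfies $\|v\|+\|(v^{II})'\|\le C\|f\|$.
\end{proposition}

\begin{proof}
The coefficients of $\cL$ do not depend on $\tx$. So the proof of Lemma \ref{basic}, with $\delta=0$, applies for each fixed $\eta$, with uniform constants and with $\nabla=(\D_1,i\eta)$ in all norms. For $Y=e^{\lambda t}v$ we have $\frac d{dt}\cE=2\gamma\cE\ge0$, and hence $\cD(v)\le C(\|v\|_{H^{-1}}^2+\|f\|^2)$. Moreover $|\eta|\|v\|_{H^{-1}}\le\|v\|$, and the equation gives $|\lambda|\|v\|_{H^{-1}}\le C(\cD(v)^{1/2}+\|f\|)$. For large $|\zeta|$ the $H^{-1}$ term is absorbed.
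\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
By Lemma \ref{profile}, one value of $\varrho_0$ serves for all small layers. For $|\zeta|\le\varrho_0$, use \eqref{tailest} with $X=0$ and $f=0$. For $\varrho_0\le|\zeta|\le\varrho$, subtract $e^{-x_1}\Gamma^T\Gamma v(0)$ from a decaying solution $v$, and use Proposition \ref{HF} and \eqref{trace}. In both cases $|Z(0)|\le C_\varrho|\Gamma Z(0)|$.
\end{proof}

\subsection{Estimates on the solution operator}
Assume (D). Fix $\chi_0\in C_c^\infty(\RR^{d-1})$ with $\chi_0(0)=1$, and $0\le\phi_0\in C_c^\infty((0,1))$ with integral $1$. Put $\chi(\eta)=\chi_0(\varepsilon_0\eta)$ and $\phi(t)=\varepsilon_0^{-1}\phi_0(t/\varepsilon_0)$, where $\varepsilon_0\in(0,1)$ is the constant of Proposition \ref{damp} below. The low-frequency part of $V$ is
\[
\Phi V(t)=\chi(D_{\tx})\int_0^t\phi(t-s)V(s)\,ds.
\]
The Laplace transform $\hat\phi(\lambda)$ and its derivatives decay rapidly in $\gamma\ge0$. Define
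\[
S(t,\eta)=\frac1{2\pi}\int_\RR e^{\lambda t}\hat\phi(\lambda)R(\lambda,\eta)\,d\tau,\qquad
\cS(t)=\chi(D_{\tx})S(t,D_{\tx}).
\]
By \eqref{R1} and Proposition \ref{HF}, $R$ is uniformly bounded for $|\lambda|\ge1$. So $S$ is smooth in $t$ and independent of $\gamma>0$. Letting $\gamma\to\infty$ shows that $S=0$ for $t\le0$.

\begin{lemma}\label{S1}
For $\eta\in\operatorname{supp}\chi$, integers $j,l\ge0$ and $1\le q\le2\le p\le\infty$,
\[
\|\D_t^jS(t,\eta)\|_{L^q(\RR_+)\to L^p(\RR_+)}\le C_{jl}\br t^{-\frac12(\frac1q-\frac1p)-\frac j2}(1+t|\eta|^2)^{-l},\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
First let $p=q=2$. For $t\le1$ take $\gamma=1$. For $t\ge1$ take $\gamma=1/t$ and integrate by parts $k$ times, with $k$ large. By \eqref{resid}, $\br{\D_t^jSf,g}$ is a linear combination of terms
\[
t^{-k}\int e^{\lambda t}\lambda^{j-a}\hat\phi^{(b)}(\lambda)\br{R(A^0R)^cf,g}\,d\tau,\qquad a+b+c=k,\quad a\le j.
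\]
The region $|\tau|\ge1$ and the terms with $c=0$ contribute $O(t^{1-k})\|f\|\|g\|$. This suffices, since $\eta$ is bounded. If $|\tau|\le1$ and $c\ge1$, use $|\lambda|\le\omega^{1/2}\le C$, and apply \eqref{R1} to all factors $R$ except the first and the last. The integrand is then at most
\[
C\omega^{\frac j2-k}\cdot\omega\,\|Rf\|\,\|R^*g\|.
\]
Now $\omega\ge t^{-1}+|\eta|^2$. By the Cauchy--Schwarz inequality and \eqref{R2}, the contribution is at most $Ct^{-j/2}(1+t|\eta|^2)^{j/2-k}\|f\|\|g\|$.

For general $p$ and $q$, apply \eqref{resid} twice. For every $\mu>0$,
\begin{align*}
S(t)={}&\phi(t)R(\mu)+(\mu\phi-\phi')(t)R(\mu)A^0R(\mu)\\
&+R(\mu)A^0\big[(\mu-\D_t)^2S(t)\big]A^0R(\mu).
\end{align*}
Differentiate $j$ times, and then choose $\mu=\br t^{-1/2}+|\eta|$. By \eqref{R3} for $R$ and $R^*$, the operator $R(\mu)$ has norm $O(\mu^{-1/2-1/p})$ from $L^2$ to $L^p$, and $O(\mu^{-3/2+1/q})$ from $L^q$ to $L^2$. By the first part of the proof, the last term is at most
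\[
C\mu^{\frac1q-\frac1p}\br t^{-j/2}(1+t|\eta|^2)^{-l-1}.
\]
This gives the claim for $t\ge1$, where the other two terms vanish.

For $t\le1$ we have $\mu\simeq1$, and it remains only to bound $R(\mu)$ from $L^q$ to $L^p$. Given $f\in L^q\cap L^2$, put $Z_1(x)=\int_0^xe^{y-x}\mathbb J f(y)\,dy$. Then $\|Z_1\|_{L^2\cap L^\infty}\le C\|f\|_{L^q}$. The remainder $Z_2=Z-Z_1$ solves
\[
Z_2'=\mathbb GZ_2+(\mathbb G+1)Z_1,\qquad\Gamma Z_2(0)=0.
\]
Here $(\mu,\eta)$ lies in a compact subset of $\{\gamma>0\}$, on which the exponential dichotomy is uniform. With (D), this gives $\|Z_2\|_{H^1}\le C\|Z_1\|$, and the bound follows.
\end{proof}

Write $\|f\|_{p_1,p}$ for the norm of $L^{p_1}(x_1;L^p(\tx))$.

\begin{proposition}[Low-frequency estimate]\label{S2}
If $1\le q_1,q\le2\le p_1,p\le\infty$, then
\[
\|\D_*^\beta\cS(t)f\|_{p_1,p}\le C_\beta\br t^{-\frac12(\frac1{q_1}-\frac1{p_1})-\frac{d-1}2(\frac1q-\frac1p)-\frac{|\beta|}2}\|f\|_{q_1,q}.
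\]
\end{proposition}

\begin{proof}
Since $p'\le p_1$ and $q_1\le q'$, the Hausdorff--Young and Minkowski inequalities give
\[
\|g\|_{p_1,p}\le C\|\hat g\|_{L^{p'}(\eta;L^{p_1}(x_1))},\qquad
\|\hat f\|_{L^{q'}(\eta;L^{q_1}(x_1))}\le C\|f\|_{q_1,q}.
\]
Apply Lemma \ref{S1} and H\"older's inequality in $\eta$. For $1/s=1/q-1/p$ and large $l$, the $L^s$ norm of $\chi(\eta)|\eta|^k(1+t|\eta|^2)^{-l}$ is $O(\br t^{-k/2-(d-1)/(2s)})$.
\end{proof}

\subsection{Duhamel formula}
From now on $H=e^{-x_1}\Gamma^Th$.

\begin{lemma}\label{duh}
If $\cL V=N$ on $[0,T]$ and $\Gamma V=h$ on $x_1=0$, then for $0\le t\le T$
\[
\Phi V(t)=\Phi H(t)+\cS(t)A^0(V_0-H(0))+\int_0^t\cS(t-s)(N-\cL H)(s)\,ds.
\]
\end{lemma}

\begin{proof}
Extend $U=V-H$ and $F=N-\cL H$ by zero outside $[0,T]$. Their Laplace--Fourier transforms satisfy
\[
\hat U=R(\zeta)\big(\hat F+A^0\widehat{U(0)}-e^{-\lambda T}A^0\widehat{U(T)}\big).
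\]
Multiply by $\chi\hat\phi$ and invert. The last term gives $\cS(t-T)A^0U(T)$, which vanishes for $t\le T$.
\end{proof}

\subsection{Proof of linearized stability}
To pass from $\Phi V$ to $V$ we use the weights
\begin{equation}\label{weights}
w=1,\qquad w=\br{\kappa x_1}^{-d},\qquad w=w_z:=\br{\kappa(x-z)}^{-d}\quad(z\in\RR^d_+).
\end{equation}
They satisfy $|\D^\beta w|\le C_\beta\kappa w$ for $\beta\ne0$ and $\kappa\le1$. Given $f(x,t)$, put $n_f(t)=\|wf(t)\|^2+\tn{wH(t)}_{m+2}^2$ and
\[
\Lambda_w[f](t)=e^{-\theta_1t}\big(\tn{wV(0)}_m^2+\tn{wH(0)}_{m+2}^2\big)+n_f(t)+\int_0^te^{-\theta_1(t-s)}n_f(s)\,ds.
\]

\begin{proposition}[Localized damping]\label{damp}
There are positive constants $\kappa,\delta,\varepsilon_0,\theta_1,C$, independent of $T$ and $z$, with the following property. Let $V$ solve on $[0,T]$ either the linearized problem, or the nonlinear problem with $\sup_t\tn{V(t)}_m\le\delta$. Then for each weight \eqref{weights},
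\begin{align}
\tn{wV}_m&\le C\big(\tn{w\D_*V}_{m-1}+\|wV\|\big),\label{da}\\
\tn{w\D_*V}_{m-1}^2&\le C\Lambda_w[\D_*\Phi V],\label{db}\\
\tn{wV}_m^2&\le C\Lambda_w[(\Phi V,\D_*\Phi V)].\label{dc}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thlin}]
Existence follows from Lemma \ref{local}. We derive an estimate valid for any $V$ as in Proposition \ref{damp}, with $N=\cL V$. Put
\[
a=\frac d2\Big(\frac1q-\frac12\Big),\qquad
\sigma(p_1,p)=\frac12\Big(\frac12-\frac1{p_1}\Big)+\frac{d-1}2\Big(\frac12-\frac1p\Big).
\]
Let $J(z,t)=\tn{w_zV(t)}_m$. Then $|V|+|\nabla V|\le CJ$ pointwise, and $\|J(t)\|\simeq\tn{V(t)}_m$. Define
\[
\cN_a(T)=\sup_{t\le T}\,\br t^a\Big(\br t^{1/2}\tn{\D_*V(t)}_{m-1}+\sum_{p_1,p\in\{2,\infty\}}\br t^{\sigma(p_1,p)}\|J(t)\|_{p_1,p}\Big).
\]

We consider five seminorms $\|f\|_\cX$, each with an exponent $\sigma$. Four of them are $\|(f,\D_*f)\|_{p_1,p}$ with $p_1,p\in\{2,\infty\}$ and $\sigma=\sigma(p_1,p)$. The fifth is $\|\D_*f\|$, with $\sigma=1/2$. Since $d\ge2$, we always have $a,\sigma\in[0,d/4]$.

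Young's inequality for $w_0^2*|f|^2$ shows that the function $z\mapsto\|w_zf\|$ has $(p_1,p)$-norm at most $C\min(\|f\|_{p_1,p},\|f\|)$. Take the $(p_1/2,p/2)$-norm of \eqref{dc} in $z$, and use \eqref{db} with $w=1$. Since $\mathcal B_h\le E_q\br t^{-a-d/4-\epsilon}$, we get
\[
\cN_a(T)\le CE_q+C\max_\cX\sup_{t\le T}\,\br t^{a+\sigma}\|\Phi V(t)\|_\cX .
\]
By Proposition \ref{S2},
\begin{equation}\label{three}
\|\cS(t)f\|_\cX\le C\br t^{-\sigma}\min\big(\br t^{-a}\|f\|_{L^q},\ \br t^{-d/4}\|f\|_{1,1},\ \br t^{-1/4}\|f\|_{1,2}\big).
\end{equation}
So the first two terms in Lemma \ref{duh} are $O(E_q\br t^{-a-\sigma})$. Time derivatives pass under the integral there, because $\cS(0)=0$. Next, $\|\cL H\|_{1,1}\le C\mathcal B_h$. Splitting at $s=t/2$ and using $a,\sigma\le d/4$, we find
\[
\int_0^t\br{t-s}^{-\frac d4-\sigma}\br s^{-a-\frac d4-\epsilon}ds\le C\br t^{-a-\sigma}\int_0^\infty\br s^{-\frac d2-\epsilon}ds\le C\br t^{-a-\sigma}.
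\]
Therefore
\begin{equation}\label{master}
\cN_a(T)\le CE_q+C\max_\cX\sup_{t\le T}\,\br t^{a+\sigma}\int_0^t\|\cS(t-s)N(s)\|_\cX\,ds.
\end{equation}
For $N=0$ this gives \eqref{rates} with $p=2$ and $p=\infty$. The other values of $p$ follow by interpolation.
\end{proof}

\section{Nonlinear stability}

Let $V=\tW-\bW$ and $\D_0=\D_t$. Put
\[
a^j=\tilde A^j(\bW+V)-\tilde A^j(\bW),\qquad c^{jk}=\tilde B^{jk}(\bW+V)-\tilde B^{jk}(\bW).
\]
Then \eqref{sys} becomes
\begin{equation}\label{pert}
\cL_VV:=\cL V+\sum_{j=0}^da^j\D_jV-\sum_{jk}\D_j(c^{jk}\D_kV)=\mathcal R(x_1,V,\nabla V).
\end{equation}
The Taylor remainder $\mathcal R$ is smooth, uniformly in $x_1$, and $\mathcal R^I$ does not depend on $\nabla V$. By (A3) and Lemma \ref{profile}, $|\mathcal R|\le C(|\nabla V|^2+e^{-\theta x_1}|V|^2)$ for small $(V,\nabla V)$. Thus $N=\cL V$ satisfies
\begin{equation}\label{Npt}
|N|\le C(|V|+|\nabla V|)P,\qquad P:=|\D_{t,x}V|+|\nabla^2V^{II}|+e^{-\theta x_1}|V|.
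\end{equation}
Since $m-1>d/2$, the Sobolev and H\"older inequalities give
\begin{equation}\label{prod}
\int|f_1f_2f_3|\le C\prod_i\|f_i\|_{H^{s_i}}\qquad\text{if }s_i\ge0,\quad s_1+s_2+s_3\ge m-1.
\end{equation}
In particular, $\tn{fg}_k\le C\tn f_{m-1}\tn g_k$ for $k\le m-1$.

\subsection{Auxiliary energy estimates}\label{energy}
Suppose $\tn V_m\le\delta$. Then $\tn{a^j}_m+\tn{c^{jk}}_m\le C\delta$. So the coefficients $\mathbf A^j,\mathbf B^{jk}$ of $\cL_V$ are within $C\delta$ of those of $\cL$ in $W^{1,\infty}_{t,x}$. The linearized problem is covered by setting $a^j$, $c^{jk}$, $\mathcal R$ and $\delta$ equal to zero. Let $H^{-1}$ be the dual of $H^1_0(\RR^d_+)$, and put
\[
\cD(Y)=\|Y\|^2+\|\nabla Y^{II}\|^2,\qquad\|F\|_*=\|F^I\|+\|F^{II}\|_{H^{-1}}.
\]
Fix a smooth function $\chi_1(x_1)$ that vanishes for $x_1\le1/2$ and equals $1$ for $x_1\ge1$.

\begin{lemma}\label{basic}
For small $\delta$ there is a time-dependent quadratic form $\cE(Y)\simeq\|Y\|^2$ with the following property. If $\cL_VY=F$ and $\Gamma Y=0$ on $x_1=0$, with $Y\in C_tL^2$, $Y^{II}\in L^2_tH^1_0$ and $\|F\|_*\in L^2_t$, then
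\[
\frac d{dt}\cE(Y)+c\,\cD(Y)\le C\big(\|Y\|_{H^{-1}}^2+\|F\|_*^2\big).
\]
\end{lemma}

\begin{proof}
The coefficients are Lipschitz and the boundary is noncharacteristic, so the integrations by parts below are justified by tangential mollification.

\emph{Friedrichs-type estimate.} Define $\alpha(x_1)$ by $\alpha(0)=1$ and $\alpha'=\mp c_*e^{-\theta x_1}\alpha$, with the upper sign for inflow. It is bounded above and below. Pair the equation with $\alpha Y$. The boundary term of the $11$ block vanishes for inflow and is nonnegative for outflow. So this block, together with $Q_{11}$, contributes at least
\[
\int\alpha\big((cc_*-C)e^{-\theta x_1}-C\delta\big)|Y^I|^2.
\]
By G\aa rding's inequality for $\sqrt\alpha\,Y^{II}\in H^1_0$, the $22$ block contributes at least $c\int\alpha|\nabla Y^{II}|^2-C(c_*)\|Y^{II}\|^2$. In the $21$ block, move the derivative off $Y^I$. By (A1), $\mathbf A^j_{12}-(\mathbf A^j_{21})^T=O(e^{-\theta x_1}+\delta)$. Hence the off-diagonal blocks contribute at most
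\[
\int\alpha(e^{-\theta x_1}+\delta)|Y^I|\big(C|\nabla Y^{II}|+C(c_*)|Y^{II}|\big)
\]
in absolute value. Here $c$ and $C$ are independent of $c_*$. Fixing $c_*$ large and using Young's inequality, we obtain
\begin{multline}\label{fr}
\frac d{dt}\br{\alpha\mathbf A^0Y,Y}+c\big(\|\nabla Y^{II}\|^2+\|e^{-\theta x_1/2}Y\|^2\big)\\
\le C\big(\|Y^{II}\|^2+\delta\cD(Y)+\|F\|_*\cD(Y)^{1/2}\big).
\end{multline}

\emph{Kawashima-type estimate.} By \cite[Theorem 1.1]{SK}, (A1) and (A2) give real matrices $K(\nu)$, smooth on the sphere $|\nu|=1$, such that $KA^0_+$ is skew-symmetric and $K\sum\nu_jA^j_++\operatorname{diag}(0,I_r)$ has positive definite symmetric part. Regard $u=\chi_1Y$ as a function on $\RR^d$. Multiplying the equation by $\chi_1A^0_+(\mathbf A^0)^{-1}$ gives $A^0_+u_t+\sum A^j_+\D_ju=G$, where
\[
\|G\|_{H^{-1}(\RR^d)}\le C\big(\|\nabla Y^{II}\|+\|e^{-\theta x_1/2}Y\|+\delta\|Y\|+\|F\|_*\big).
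\]
The quantity $\mathcal I=-i\int\br\xi^{-1}K(\xi/|\xi|)A^0_+\hat u\cdot\bar{\hat u}\,d\xi$ is real and is $O(\|Y\|^2)$. It satisfies
\[
\frac{d\mathcal I}{dt}+c\int\frac{|\xi|}{\br\xi}|\hat u|^2d\xi\le C\|Y^{II}\|^2+C\|G\|_{H^{-1}}\|u\|.
\]
Since $|\xi|/\br\xi\ge1-\br\xi^{-2}$, it follows for small $\delta$ that
\[
\frac{d\mathcal I}{dt}+c\|Y\|^2\le C\big(\|Y\|^2_{H^{-1}}+\|Y^{II}\|_{H^1}^2+\|e^{-\theta x_1/2}Y\|^2+\|F\|_*^2\big).
\]
Add a small multiple of this to \eqref{fr}, use $\|Y^{II}\|^2\le\|Y^{II}\|_{H^1}\|Y\|_{H^{-1}}$, and take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{damp}]
Put $\mathsf g=\tn{w\D_*V}_{m-1}$ and $\mathsf h=\tn{wH}_{m+2}$. The coefficients of $\cL$ depend only on $x_1$. So differentiating \eqref{pert} shows that each component $\dot V$ of $\D_*V$ satisfies
\begin{equation}\label{dot}
\cL_V\dot V=\rho_0\dot V+\big(0,\ \rho_1\nabla\dot V+\operatorname{div}(\rho_2\dot V)\big).
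\end{equation}
The $\rho_i$ are smooth functions of $(x_1,V,\D_{t,x}V)$ that vanish when $(V,\D_{t,x}V)=0$. Hence $\tn{\rho_i}_{m-1}\le C\delta$.

\emph{Step 1: normal derivatives.} If $\cL Y=F$ and $k\ge2$, then
\begin{multline*}
\tn{wY}_k\le C\sum_{|\beta|\le k}\|w\D_*^\beta Y\|+C\sum_{|\beta|<k}\|w\D_1\D_*^\beta Y^{II}\|\\
+C\tn{wF^I}_{k-1}+C\tn{wF^{II}}_{k-2}.
\end{multline*}
This follows by induction on the number of normal derivatives, solving the second block of the equation for $\D_1^2Y^{II}$ and the first for $\D_1Y^I$. Apply it with $(Y,k)=(V,m)$ and with $(Y,k)=(\dot V,m-1)$. By \eqref{pert}, \eqref{dot} and \eqref{prod}, the terms in $F$ are $O(\delta)\tn{wY}_k$ and can be absorbed. The first choice gives \eqref{da}, after interpolating $\|w\D_1V\|$ between $\|wV\|$ and $\tn{wV}_2$. With $Y_\beta=w\D_*^\beta(V-H)$, the second gives
\begin{equation}\label{equiv}
\mathsf g^2+\mathsf h^2\simeq\sum_{1\le|\beta|\le m}\|Y_\beta\|^2+\sum_{1\le|\beta|<m}\|\D_1Y_\beta^{II}\|^2+\mathsf h^2.
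\end{equation}

\emph{Step 2: tangential derivatives.} For $1\le|\beta|\le m$ we have $\Gamma Y_\beta=0$ on the boundary. We claim that
\begin{equation}\label{src}
\|\cL_VY_\beta\|_*\le C\big(\kappa\cD(Y_\beta)^{1/2}+\mathsf h+\delta\mathsf g\big).
\end{equation}
The first term accounts for the commutator with $w$, and the second for $H$. The rest comes from applying at most $m-1$ tangential derivatives to \eqref{dot}.

In a commutator term, $i\ge1$ derivatives fall on $a^j$ or $c^{jk}$. That factor is $O(\delta)$ in $H^{m-i}$, and the weighted factor in $\dot V$ is $O(\mathsf g)$ in $H^{i-1}$. By \eqref{prod} the product is $O(\delta\mathsf g)$ in $L^2$. The same bound holds for the derivatives of $\rho_0\dot V$ and $\rho_2\dot V$. An outer divergence occurs only in the second block, where the norm is $H^{-1}$. For $\rho_1\nabla\dot V$, test against $H^1_0$. If $i\ge1$ derivatives fall on $\rho_1$, use \eqref{prod} with indices $(m-1-i,i-1,1)$. If none does, first integrate $\nabla$ by parts. This proves \eqref{src}.

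Fix $\kappa$ so small that Lemma \ref{basic} absorbs the first term of \eqref{src}. Put $\cD_k=\sum_{|\beta|=k}\cD(Y_\beta)$ for $k\ge1$, and $\cD_0=\|w\D_*V\|^2$. For $|\beta|=k$,
\[
\|Y_\beta\|_{H^{-1}}^2\le C(\cD_{k-1}+\mathsf h^2+\delta^2\mathsf g^2).
\]
This is clear if $k=1$ or if $\D_*^\beta$ contains a spatial derivative. Otherwise $Y_\beta=\D_tY_{\beta'}$, and we use the equation for $Y_{\beta'}$ and \eqref{src}. Thus
\[
\frac d{dt}\sum_{|\beta|=k}\cE(Y_\beta)+c\cD_k\le C(\cD_{k-1}+\mathsf h^2+\delta^2\mathsf g^2),\qquad1\le k\le m.
\]
Also $\frac d{dt}\|\D_1Y^{II}_\beta\|^2\le\cD_k+\cD_{k+1}$ for $|\beta|=k<m$. For a small fixed $\nu>0$, put
\[
\mathsf E=\sum_{1\le|\beta|\le m}\nu^{|\beta|}\cE(Y_\beta)+\nu^{m+1}\sum_{1\le|\beta|<m}\|\D_1Y_\beta^{II}\|^2.
\]
By \eqref{equiv}, $\mathsf E+\mathsf h^2\simeq\mathsf g^2+\mathsf h^2$. Summing and taking $\delta$ small, we find $\theta_1>0$ such that
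\begin{equation}\label{Eineq}
\mathsf E'+2\theta_1\mathsf E\le C\big(\|w\D_*V\|^2+\mathsf h^2\big).
\end{equation}

\emph{Step 3: reduction to low frequencies.} The kernel of $\chi_0(D_{\tx})$ is a Schwartz function with integral $1$, and $w(x)\le Cw(y)\br{x-y}^d$. Hence, with $C$ independent of $\varepsilon_0$,
\begin{multline}\label{filter}
\|w(Y-\Phi Y)(t)\|\le C\varepsilon_0\|w\nabla_{\tx}Y(t)\|+C\int_{(t-\varepsilon_0)_+}^t\|wY_t\|\,ds\\
+C\mathbf 1_{t\le\varepsilon_0}\|wY(0)\|.
\end{multline}
Use this in \eqref{Eineq} with $Y=\D_*V$, multiply by $e^{\theta_1t}$, and integrate. The first two terms of \eqref{filter} contribute at most $C\varepsilon_0^2\int_0^te^{\theta_1s}(\mathsf E+\mathsf h^2)\,ds$. Fix $\varepsilon_0$ so that the part in $\mathsf E$ is absorbed. Since $\Phi V_t=\D_t\Phi V-\phi(t)\chi(D_{\tx})V_0$, we obtain \eqref{db}. Finally, \eqref{dc} follows from \eqref{da}, \eqref{db} and \eqref{filter} with $Y=V$.
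\end{proof}

\subsection{Short-time theory}

\begin{lemma}\label{local}
There are $T_0,C_0>0$ such that, if $\delta$ is small, admissible data with $\tn{V(0)}_m+\sup\mathcal B_h\le\delta$ give a unique solution on $[0,T_0]$, and $\tn V_m\le C_0\delta$ there. For \eqref{lin} no smallness is needed.
\end{lemma}

\begin{proof}
This is the classical decoupled iteration. Take $V^\circ$ with $\D_t^jV^\circ(0)=V_j$ and $\sup\tn{V^\circ}_m\le C_0\delta$, and evaluate $a^j$, $c^{jk}$ and $\mathcal R$ in \eqref{pert} at $V^\circ$. First solve the strongly parabolic Dirichlet problem for $V^{II}$, using $V^\circ$ in the lower-order terms. Then solve the symmetric hyperbolic problem for $V^I$, with the new $V^{II}$ in the source. Its boundary is noncharacteristic, and its boundary condition is maximally dissipative.

The linear theory \cite{LM,RM} applies to both problems and to their tangential derivatives of order at most $m$, and admissibility supplies the compatibility conditions. Commutators are bounded by \eqref{prod}, and normal derivatives are recovered from the equations, as above. The differentiated parabolic source is $O(C_0\delta)$ in $L^\infty_tH^{-1}$, and the hyperbolic source is measured in $L^1_tL^2$. This gives
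\[
\sup_t\tn V_m^2+\int_0^{T_0}\tn{\nabla V^{II}}_m^2\,dt\le C\delta^2(1+T_0C_0^2).
\]
So the bound on $V^\circ$ is reproduced if $C_0$ is large and $T_0$ is small. For the difference $\Delta V$ of two outputs, the undifferentiated energy inequalities give
\[
\sup_t\|\Delta V\|^2+\int_0^{T_0}\|\nabla\Delta V^{II}\|^2dt\le CT_0\sup_t\|\Delta V^\circ\|^2.
\]
Hence the iteration converges to a unique fixed point. It has the stated continuity in time because it solves its own linear problems.
\end{proof}

\subsection{Proof of nonlinear stability}
Away from the layer, normal derivatives decay as fast as tangential ones. The next lemma uses this fact in place of conservation form.

\begin{lemma}\label{source}
If $\sup_t\tn V_m\le\delta$ is small and $b,b'\in[0,d/4]$, then for $t\le T$
\[
\|N(t)\|_{1,1}+\br t^{\frac{d-1}4}\|N(t)\|_{1,2}\le C\cN_b(T)\cN_{b'}(T)\br t^{-b-b'-\frac12}.
\]
\end{lemma}

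\begin{proof}
Fix $t$. Let $\varepsilon=\br t^{-1/4}$ and $\psi=\min(1,\varepsilon e^{\kappa_1x_1})$, where $\kappa_1\le\theta/2$ is a small constant. By \eqref{Npt},
\[
|A^1_+\D_1V-B^{11}_+\D_1^2V|\le CG,\quad G:=|\D_*V|+|\nabla\D_*V|+\delta P+e^{-\theta x_1}(|V|+P).
\]
So $y=\D_1V^{II}$ satisfies $|\D_1y-My|\le CG$ and $P\le C(|y|+G)$. By Lemma \ref{profile} and the Fourier transform, $\|u\|\le C\|\D_1u-Mu\|$ on $\RR^d$. Take $u=\chi_1\psi y$, and note that $|y|\le CG$ for $x_1\le1$. This gives $\|\psi y\|\le C\|\psi G\|+C\kappa_1\|\psi y\|$. For small $\kappa_1$ and $\delta$ it follows that
\[
\|\psi P\|\le C\tn{\D_*V}_1+C\varepsilon\|e^{-\theta x_1/2}(|V|+P)\|.
\]
By \eqref{da} with $w=\br{\kappa x_1}^{-d}$,
\[
\|\psi P\|\le C\tn{\D_*V}_{m-1}+C\varepsilon\|V\|_{\infty,2}\le C\cN_{b'}\br t^{-b'-1/2}.
\]
On the other hand, for $p\in\{2,\infty\}$,
\[
\|\psi^{-1}J\|_{2,p}\le\|J\|_{2,p}+C\varepsilon^{-1}\|J\|_{\infty,p}\le C\cN_b\br t^{-b-\sigma(2,p)}.
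\]
Now $|N|\le C(\psi^{-1}J)(\psi P)$, and H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thnon}]
Work on an interval $[0,T]$ on which $\tn V_m\le\delta$. Choose $(b,b')=(0,a)$ if $d\ge3$ or $a\le3/8$. In the remaining case, $d=2$ and $3/8<a\le1/2$, choose $b=b'=3/8$. In all cases $b+b'\ge a$, and
\[
\int_0^t\br s^{-b-b'-1/2}ds\le C\br t^{d/4-a}
\]
with $C$ independent of $a$. Use \eqref{three} and Lemma \ref{source}, with the norm $\|N\|_{1,1}$ on $[0,t/2]$ and the norm $\|N\|_{1,2}$ on $[t/2,t]$. The integral in \eqref{master} is then at most $C\cN_b\cN_{b'}$ times
\[
\br t^{-\frac d4-\sigma}\int_0^{t}\br s^{-b-b'-\frac12}ds+\br t^{-a-\frac{d+1}4}\int_0^{t}\br s^{-\frac14-\sigma}ds.
\]
For $s\le t$ we have $\br s^{-1/4-\sigma}\le\br t^{d/4-\sigma}\br s^{-3/4}$. So both terms are $O(\br t^{-a-\sigma})$, and
\begin{equation}\label{close}
\cN_a(T)\le C\big(E_q+\cN_b(T)\cN_{b'}(T)\big).
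\end{equation}

For $q=2$ this reads $\cN_0\le C(E_2+\cN_0^2)$. The function $\cN_0$ is continuous, $\cN_0(0)\le CE_2$, and $\tn V_m\le C\cN_0$. If $E_2$ is small, continuous induction and Lemma \ref{local} give a global solution with $\cN_0\le CE_2$.

For finite $T$, every $\cN_a(T)$ is finite. If $d\ge3$ or $a\le3/8$, the term $\cN_0\cN_a$ in \eqref{close} can be absorbed, and $\cN_a\le CE_q$. In the remaining case, $\cN_{3/8}\le CE_{8/7}\le CE_q$, and \eqref{close} gives $\cN_a\le C(E_q+E_q^2)$. The rates follow as in the linearized case.
\end{proof}

\appendix

\section{Sharpness of the rates}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thsharp}]
Fix $0\ne f\in C_c^\infty(\RR^d)$. Put $\ell=L\sqrt t$, with $L$ a large constant, and $f_\ell=f(\cdot/\ell)$. Then $\|f_\ell\|_{L^q\cap H^{2m}}\le C\ell^{d/q}$. Let $V^+$ solve $\cL_+V^+=0$ on $\RR^d$ with data $f_\ell$. As $y\to\infty$,
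\[
\cL\big(\chi_1V^+(\cdot-ye_1)\big)\to0\quad\text{in }L^2((0,t)\times\RR^d_+).
\]
By Lemma \ref{basic} and Gronwall's inequality, the solution of \eqref{lin} with data $f_\ell(\cdot-ye_1)$ differs at time $t$ from $V^+(\cdot-ye_1,t)$ by $o(1)$ in $L^2$. It therefore suffices to bound $V^+(t)$ from below in $L^2$.

The whole-space evolution is bounded on $L^2$ and commutes with derivatives. So $\frac d{ds}\br{A^0_+V^+,V^+}\ge-C\ell^{d-2}$, and $\|V^+(t)\|\ge c\ell^{d/2}$ for large $L$. This settles the case $p=2$.

If \eqref{flat} holds, the matrix in \eqref{flat} has a nonzero real polynomial null vector $\pi(\xi)$. Take $f=\pi(\nabla)f_0$ with $0\ne f_0\in C_c^\infty$. Then $f_\ell(x-us)$ is annihilated by the first-order part of $\cL_+$, and so
\[
\|V^+(t)-f_\ell(\cdot-ut)\|\le Ct\ell^{d/2-2}=CL^{-2}\ell^{d/2}.
\]
For large $L$ and $y$, the half-space solution thus has $L^2$ norm at least $c\ell^{d/2}$ on a ball of radius $C\ell$. By H\"older's inequality its $L^p$ norm is at least $c\ell^{d/p}$, as required.

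Finally, under (D), the nonlinear solution $V^\delta$ with data $\delta V_0$ has $\|N\|=O(\delta^2)$. So $V^\delta(t)/\delta\to V(t)$ in $L^2$ as $\delta\to0$. By Fatou's lemma, a better exponent in Theorem \ref{thnon} would give a better exponent for \eqref{lin}.
\end{proof}

\subsection{Refocusing by the boundary}
Let $d=2$, $\Sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\Sigma_3=\operatorname{diag}(1,-1)$. For $V=(V^1,V^2)\in\RR^2\times\RR^2$ consider
\begin{equation}\label{exsys}
\begin{aligned}
(2+\Sigma_3)V^1_t+V^1_{x_1}+\Sigma_1V^1_{x_2}&=\Delta(3V^1-2V^2),\\
(2-\Sigma_3)V^2_t-V^2_{x_1}-\Sigma_1V^2_{x_2}&=\Delta(2V^2-2V^1).
\end{aligned}
\end{equation}
The layer $\bW=0$ satisfies our assumptions with $r=n=4$, and it satisfies (D) by Proposition \ref{small}.

\begin{proposition}\label{focus}
On $\RR^2$, the solution operator of \eqref{exsys} has $L^1\to L^\infty$ norm $o(t^{-1})$ as $t\to\infty$. On $\RR^2_+$, with $V=0$ on the boundary, its norm from $L^1\cap H^{2m}$ to $L^\infty$ is at least $ct^{-1}$ for large $t$, even on $C_c^\infty(\RR^2_+)$.
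\end{proposition}

\begin{proof}
Let $A(\xi)=\sum\xi_jA^j$, and let $B>0$ be the viscosity matrix. After rescaling, $t$ times the whole-space kernel is a constant multiple of
\[
\int e^{ix\cdot\xi/\sqrt t}\exp\big(-(A^0)^{-1}(i\sqrt t\,A(\xi)+|\xi|^2B)\big)\,d\xi.
\]
The integrand is $O(e^{-c|\xi|^2})$. The eigenvalues $\tau_j$ of $(A^0)^{-1}A(\xi)$ are $\frac13(\pm2\xi_1\pm\sqrt{\xi_1^2+3\xi_2^2})$. Off the lines $\xi_1=0$ and $\xi_1=\pm\xi_2$, they are distinct and $\D_{\xi_2}^2\tau_j\ne0$. On compact sets avoiding these lines, the matrix exponential is $\sum e^{-i\sqrt t\tau_j}a_j(\xi)+O(t^{-1/2})$ with smooth $a_j$. By van der Corput's lemma the integral tends to zero uniformly in $x$. This proves the first claim.

For the second, fix $T$ large and put $y=T/4$ and $\ell=L\sqrt T$. Let $f$ be smooth and supported in the unit disc, with $f(0)\ne0$. Let $u$ solve
\[
(2-\Sigma_3)u_t=u_{x_1}+\Sigma_1u_{x_2},\qquad u(x,0)=f((x-ye_1)/\ell),
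\]
for $x\in\RR^2$ and $t\in\RR$. Then $u^\sharp(x,t)=u(x,t-4x_1)$ is annihilated by the left side of the first equation in \eqref{exsys}. The normal speeds of $u$ are $-1$ and $-1/3$. By finite propagation speed, $u^\sharp(\cdot,0)=0$ on $\RR^2_+$. For the same reason, $u^\sharp(x,T)=f^\sharp((x-ye_1)/\ell)$ for a fixed $f^\sharp\in C_c^\infty$ with $f^\sharp(0)=f(0)$.

Let $u_0=u|_{x_1=0}=u^\sharp|_{x_1=0}$, and put
\[
V^{\rm app}=(u^\sharp,2u)-e^{-x_1}(u_0,2u_0).
\]
This vanishes on the boundary. For constant $v\in\RR^2$, the function $e^{-x_1}(v,2v)$ solves \eqref{exsys}. So the residual of $V^{\rm app}$ is bounded by a constant times
\[
|\nabla^2u|+|\nabla^2u^\sharp|+e^{-x_1}\big(|\D_*u_0|+|\D_2^2u_0|\big).
\]
By conservation of energy on $\RR^2$, the first two terms are $O(\ell^{-1})$ in $L^2$. Apply the identity $\frac d{dt}\int_{x_1>0}(2-\Sigma_3)u\cdot u=-\int|u_0|^2dx_2$ to derivatives of $u$. It shows that the last term is $O(1)$ in $L^2((0,T)\times\RR^2_+)$.

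The Dirichlet problem for \eqref{exsys} does not increase $\br{A^0V,V}$. Hence the exact solution with data $V_0=V^{\rm app}(0)=(0,2u(\cdot,0))$ satisfies
\[
\|V(T)-V^{\rm app}(T)\|\le C(T/\ell+\sqrt T)\le C\ell/L.
\]
For large $L$, $V(T)$ therefore has $L^2$ norm at least $c\ell$ on a disc of radius $C\ell$ about $ye_1$. So $\|V(T)\|_{L^\infty}\ge c$, while $\|V_0\|_{L^1\cap H^{2m}}\le C\ell^2=CL^2T$.
\end{proof}

\end{document}
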